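\documentclass[leqno,letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\uL}{\underline L}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Lyapunov profiles of cellular automata:\\[1mm]
Floquet theory without spatial periodicity}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Baetens and Gravner determined the Lyapunov profile of a one-dimensional cellular automaton trajectory that is periodic in both space and time. We remove the spatial periodicity. For every translation invariant random configuration that is periodic in time up to a shift, the profile exists as a limit and is given by a variational formula in terms of spectral radii. No irreducibility, ellipticity or mixing is assumed. In dimension $d$ the result holds with $d-1$ spatial periods and fails with $d-2$. It also fails if the temporal period is unbounded as a function of the site, however light its tail. For the uniform product measure, we compute the profile of {\it Rule 38\/} explicitly and show that the limit does not exist for {\it Rule 184\/}.

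\medskip
\noindent 2020 {\it Mathematics Subject Classification\/}: 37B15, 60F10, 60K35, 60K37.

\medskip
\noindent{\it Key words and phrases\/}: branching walk, cellular automaton, defect shape, Lyapunov profile, quenched large deviations, random environment.

\section{Introduction}

The stability of an orbit is usually measured by the growth of products of Jacobians along it. For a {\it cellular automaton\/} ({\it CA\/}), Bagnoli, Rechtman and Ruffo \cite{BRR} replaced the Jacobian by the matrix of Boolean derivatives. The products then count the particles of a branching walk, called {\it defects\/}. Baetens and Gravner \cite{BG} resolved this count by direction: their {\it Lyapunov profile\/} $L(\alpha)$ is the upper exponential growth rate of the number of defects near $\alpha t$ at time $t$. The profile is {\it proper\/} if the lower rate is the same.

There are few trajectories for which the profile is known, or even known to be proper. For additive rules the Jacobian is constant and the problem is classical; see \cite{BG}, and \cite{RB} for recent work on the Lyapunov spectra of affine rules. The main general result is the {\it Floquet theory\/} of \cite[Theorems 6.2 and 6.3]{BG}. It states that a one-dimensional trajectory that is periodic in space and in time has a proper profile, and it gives a variational formula. Both periods are needed there, as they reduce the problem to a finite Markov chain. A CA with a random initial state, however, often becomes periodic in time while remaining disordered in space. Such rules are called {\it stripes\/} CA in \cite{BG}, where a variational method for them is posed as an open problem.

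In this paper we extend Floquet theory to these trajectories. Theorem~\ref{main} applies in every dimension $d$ to every translation invariant random configuration that is periodic in time, up to a shift, and has $d-1$ independent spatial periods. In one dimension, therefore, no spatial period is required. The profile is proper, the defect shape exists, and the profile is obtained by Legendre transforms from limits of spectral radii of finite matrices. This covers all stripes CA (Theorem~\ref{stripes}). For {\it Rule 38\/}, the example singled out in \cite{BG}, the formula becomes an explicit series (Theorem~\ref{r38}).

The problem is one of quenched large deviations for a walk in a random environment. Such results were proved for nearest-neighbor walks on $\bZ$ by Greven and den Hollander \cite{GdH} and Comets, Gantert and Zeitouni \cite{CGZ}, for bounded jumps by Yilmaz \cite{Yil}, on strips by Peterson \cite{Pet}, and for general potentials by Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY}. These papers impose ellipticity conditions, or moment conditions on logarithms of step weights, and their rate functions are convex. Defects satisfy no such conditions, as the environment decides which steps exist at all. They can die, be trapped, or be confined to one of several routes, and $L$ need not be concave. Our substitute for ellipticity is Menger's theorem, which gives finitely many stationary paths that every long journey must meet. We combine this with two known ideas: a walk may spend a positive fraction of its time in a favorable finite region \cite{GdH,CGZ}, and large deviations of a reducible chain are governed by ordered sequences of classes (see \cite{Dau}).

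One would like the profile to be proper for every CA started from a product measure, or at least from an invariant measure. Both statements are false. The elementary {\it Rule 184\/}, started from the uniform product measure, has a non-proper profile (Theorem~\ref{r184}); this is the simple example requested in Problem 1 of \cite[Section 7]{BG}. For invariant measures, Theorem~\ref{sharp} shows that the number $d-1$ cannot be lowered, and that the common temporal period cannot be replaced by any tail condition on the periods of individual sites. A related phenomenon was found by Chaika and Krishnan \cite{CK}, who constructed stationary coalescing walks on $\bZ^2$ with no asymptotic direction.

Section~\ref{defs} contains the definitions and the structural results. We prove the variational principle in Section~\ref{layered}, treat the two elementary rules in Section~\ref{eca}, and construct the remaining counterexamples in Section~\ref{fewer}.

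\section{Definitions and basic results}\label{defs}

\subsection{Lyapunov profiles and defect shapes}

Let $\Phi$ be the global map of a binary CA on $\bZ^d$ with neighborhood $\cN=\{-r,\ldots,r\}^d$, and let $\xi_t=\Phi^t\xi_0$. We call $(x,t+1)$ a {\it successor\/} of $(x',t)$ if flipping the single state $\xi_t(x')$ changes $\xi_{t+1}(x)$. A {\it defect path\/} is a path in the resulting directed graph. For a finite nonempty $A\subset\bZ^d$, let $\Delta_t(x)$ be the number of defect paths from $A\times\{0\}$ to $(x,t)$. The Lyapunov profile is
$$
L_A(\alpha)=\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log\sum_{x:|x/t-\alpha|<\epsilon}\Delta_t(x),\qquad\alpha\in\bR^d.
$$
We define $\uL_A$ in the same way with $\liminf$, so that the profile is proper when $\uL_A=L_A$. Both functions are upper semicontinuous, with values in $\{-\infty\}\cup[0,\log|\cN|]$. The maximum of $L_A$ is the {\it maximal Lyapunov exponent\/} ({\it MLE\/}), and a maximizer is an {\it MLE direction\/}. The {\it defect shape\/} $W$ is the Hausdorff limit of $W_t=t^{-1}\{x:\Delta_t(x)>0\}$, with $W=\emptyset$ if the defects die out.

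\begin{prop}\label{shape}
If $L_A$ is proper, then $W$ exists and equals $\{L_A\ge0\}$.
\end{prop}

\begin{proof}
If $\uL_A(\alpha)\ge0$, every neighborhood of $\alpha$ meets $W_t$ for all large $t$. If $L_A(\alpha)=-\infty$, some neighborhood of $\alpha$ misses $W_t$ for all large $t$. The claim follows by compactness.
\end{proof}

\subsection{Layered states and the expansion graph}

We call a random configuration $\eta$ {\it layered\/} if its law is translation invariant and there are $\pi\ge1$, $\sigma\in\bZ^d$ and linearly independent $a_1,\ldots,a_{d-1}\in\bZ^d$ such that, almost surely,
$$
(\Phi^\pi\eta)(x)=\eta(x-\sigma)\quad\text{and}\quad\eta(x+a_i)=\eta(x)\qquad\text{for all $x$ and $i$.}
$$
A uniformly random translate of a doubly periodic configuration is an example.

The trajectory of a layered state extends periodically to negative times. Its successor graph is invariant under the group generated by $(\sigma,\pi)$ and the vectors $(a_i,0)$. We call the quotient by this group the {\it expansion graph\/} $\cE$. It may have loops and multiple edges, and each edge $e$ carries the {\it displacement\/} $D(e)\in\cN$ of the step it represents. Defect paths from $(x,0)$ are in bijection with paths in $\cE$ from the image of $(x,0)$. We also write $A$ for the image of $A\times\{0\}$. All paths are directed.

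Choose $a_d\in\bZ^d$ independent of the other $a_i$. Adding $(a_d,0)$ to the generators gives a subgroup of finite index in $\bZ^{d+1}$. The vertex set of $\cE$ is thus $\bZ\times F$ for a finite set $F$, and translation by $a_d$ acts as the shift of $\bZ$. We call $\{k\}\times F$ {\it column\/} $k$, and write $\col(v)$ for the column of $v$. After merging consecutive columns in groups of fixed size, we may assume that each edge changes the column by at most $1$. Then $\cE$ is a stationary random graph with bounded degrees and displacements. For $y\in\bR^d$, its weight matrix is
$$
M_y(u,v)=\sum_{e\text{ from }u\text{ to }v}\exp\langle y,D(e)\rangle.
$$

\subsection{Lanes}

A {\it lane\/} is a self-avoiding path $P=(v_k)_{k\in\bZ}$ in $\cE$ along which the column goes from $-\infty$ to $\infty$ (a {\it rightward\/} lane) or from $\infty$ to $-\infty$ (a {\it leftward\/} lane). We do not distinguish between shifts of the index $k$. A {\it lane system\/} is a finite, possibly empty, list of lanes with two properties:
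\begin{itemize}
\item the list, which may use additional randomness, is jointly stationary with $\cE$; and
\item every self-avoiding path $(u_k)_{k\ge0}$ with $\col(u_k)\to\infty$ (resp., $-\infty$) meets a rightward (resp., leftward) lane of the list.
\end{itemize}

\begin{prop}\label{menger}
A lane system exists.
\end{prop}

\begin{proof}
For $a<b$, let $\kappa(a,b)$ be the largest number of vertex-disjoint paths from column $a$ to column $b$. These paths can be taken self-avoiding and within the slab of columns $[a,b]$. Let $\kappa$ be the minimum of all $\kappa(a,b)$, and let $N$ be the smallest $b-a$ for which it is attained. By Poincar\'e recurrence, the set of $a$ with $\kappa(a,a+N)=\kappa$ is a.s.\ unbounded in both directions. Select every $(N+1)$st element of this set, with a uniformly random phase. We get disjoint slabs $I_j$, $j\in\bZ$. By Menger's theorem, $I_j$ contains a set $S_j$ of $\kappa$ vertices that meets every left-to-right crossing of $I_j$. This and the following choices are made by a fixed shift invariant rule.

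Choose $\kappa$ disjoint crossings of the smallest slab that contains $I_j$ and $I_{j+1}$. Each meets $S_j$ exactly once, and later meets $S_{j+1}$ exactly once. The portions between these visits match $S_j$ with $S_{j+1}$. Concatenating over $j$ gives $\kappa$ doubly infinite paths that cover all the sets $S_j$. They are self-avoiding. Indeed, non-consecutive portions lie in disjoint slabs. If two consecutive portions shared a vertex other than their common endpoint in $S_j$, then switching at that vertex from the first crossing to the second would give a crossing of $I_j$ that avoids $S_j$.

These are the rightward lanes; a path that escapes to the right crosses some $I_j$, and so meets one of them. Construct the leftward lanes in the same way, and list all lanes in uniformly random order.
\end{proof}

Fix a lane system. Our claims are almost sure ones, so by the ergodic decomposition we assume in their proofs that the joint law of $\cE$ and the lanes is ergodic.

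The graph and the lanes, as seen from the successive vertices $v_k$ of a lane $P$, form a stationary ergodic sequence. This is standard (compare \cite{CK}). To see it, give the pairs (sample, vertex of $P$ in column $0$) the product of $\P$ and counting measure. Moving to the next vertex of $P$ and recentering is a bijection that is piecewise a shift, so it preserves this finite measure. It is ergodic because its orbits correspond to shift orbits of samples.

Through Section~\ref{variational}, $n$ is a large parameter and we only consider paths of length $O(n)$ within $O(n)$ columns of column $0$. All $o(n)$ terms are uniform over such paths and their vertices, but may depend on the sample.

\begin{prop}\label{erg}
The following hold almost surely.
\begin{enumerate}
\item[(a)] For each lane, $\col(v_k)=ck+o(|k|)$ as $|k|\to\infty$, where $|c|\ge1/|F|$.
\item[(b)] Fix countably many events. If one of them occurs as seen from some vertex of a lane, then the indices $k=O(n)$ for which it occurs as seen from $v_k$ have gaps $o(n)$.
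\item[(c)] A path that avoids the rightward (resp., leftward) lanes ends at most $o(n)$ columns to the right (resp., left) of its start.
\end{enumerate}
\end{prop}

\begin{proof}
The ergodic theorem gives (a), with the bound on $c$ due to self-avoidance. It also gives (b), as a set with a positive density has sublinear gaps.

For (c), suppose that for every $N$ some path from column $a$ to column $a+N$ avoids the rightward lanes. We may take these paths self-avoiding and in columns $[a,\infty)$. K\"onig's lemma then gives an infinite such path, contrary to the definition of a lane system. Hence, for some $N$, the event that every crossing from column $a$ to column $a+N$ meets a rightward lane has positive probability. The $a$ for which it occurs have gaps $o(n)$. The leftward case is symmetric.
\end{proof}

\section{Layered initial states}\label{layered}

\subsection{Variational principle}\label{variational}

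A {\it pocket\/} is a finite strongly connected subgraph $Q$ of $\cE$ with at least one edge. Let
$$
\Lambda_Q(y)=\log\spr M_y^Q,
$$
where $M_y^Q$ is the weight matrix of $Q$ and $\spr$ is the spectral radius. A lane $P=(v_k)$ is handled by closing it up. Take the subgraph induced by the columns that $v_0,\ldots,v_k$ visit, add an edge from $v_k$ to $v_0$ with displacement $0$, and let $Q_k$ be the strongly connected class of $v_0$. Put
\begin{equation}\label{lanelimit}
\Lambda_P(y)=\lim_{k\to\infty}\log\spr M_y^{Q_k}.
\end{equation}

We refer to pockets and to lanes of the system as {\it components\/}. Write $C\leadsto C'$ if a path, possibly of length $0$, leads from a vertex of $C$ to a vertex of $C'$. A {\it chain\/} is a nonempty finite sequence $\cC=(C_1,\ldots,C_k)$ of components, with repetitions allowed, such that $A\leadsto C_1\leadsto\cdots\leadsto C_k$. For a chain, let
$$
\Lambda_\cC(y)=\max_j\Lambda_{C_j}(y),\qquad
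L_\cC(\beta)=\inf_{y\in\bR^d}\bigl(\Lambda_\cC(y)-\langle y,\beta\rangle\bigr).
$$

\begin{theorem}\label{main}
Assume that $\xi_0$ is layered, and choose any lane system. Almost surely, the limits (\ref{lanelimit}) exist and do not depend on the choice of $v_0$, and for every finite nonempty $A$ the Lyapunov profile is proper and given by
\begin{equation}\label{formula}
L_A(\alpha)=\lim_{\epsilon\downarrow0}\ \sup_{|\beta-\alpha|<\epsilon}\ \sup_{\cC}L_\cC(\beta).
\end{equation}
In particular, the defect shape exists and the MLE is $\sup_\cC\Lambda_\cC(0)$.
\end{theorem}

Here $\sup\emptyset=-\infty$. The proof needs a lower and an upper estimate for a single component. For a lane $P$, define
\begin{equation}\label{growth}
\lambda_P(y)=\limsup_{\ell\to\infty}\frac1\ell\log\sum_{k\ge j}M_y^\ell(v_j,v_k).
\end{equation}
Prepending an edge of $P$ shows that the right side is nonincreasing in $j$, so by stationarity it does not depend on $j$. The functions $\lambda_P$, $\Lambda_Q$ and $\log\spr M_y^{Q_k}$ are convex, have a common Lipschitz constant, and lie in $[0,\log|\cN|]$ at $y=0$. It therefore suffices to prove almost sure statements about them for rational $y$.

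A {\it bundle\/} is a set of $N\ge1$ paths with the same endpoints, the same length $\ell$ and the same total displacement $D$. Its {\it record\/} is $(\ell,D,\log N)$. Records add when bundles are concatenated. We call $(\beta,s)$ a {\it mode\/} of a component $C$ if, for every vertex of $C$ within $O(n)$ columns and every $0\le\ell=O(n)$, some bundle from that vertex to a vertex of $C$ has record $\ell\cdot(1,\beta,s)+o(n)$. All modes lie in a fixed bounded set.

\begin{prop}\label{modes}
The limit (\ref{lanelimit}) exists and equals $\lambda_P(y)$. For every component $C$,
\begin{equation}\label{modebound}
\sup\{s+\langle y,\beta\rangle:(\beta,s)\text{ is a mode of }C\}\ge\Lambda_C(y).
\end{equation}
\end{prop}

\begin{proof}
Given $y$ and $\lambda$, let the {\it score\/} of a bundle be $\log N+\langle y,D\rangle-\lambda\ell$. A single edge has score at least $-c_0$, where $c_0=|\lambda|+|y|r\sqrt d$. Note that the paths of length $\ell$ from a given vertex split into polynomially many bundles.

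Let $Q$ be a pocket with a vertex $v$, and let $\lambda<\Lambda_Q(y)$. Since $\Lambda_Q(y)$ is the upper growth rate of $(M_y^Q)^\ell(v,v)$, some bundle from $v$ to $v$ in $Q$ has positive score. Repeating it gives a mode with $s+\langle y,\beta\rangle>\lambda$. This proves (\ref{modebound}) for pockets, and these are the only modes of pockets that we use.

Now let $P$ be a lane, and take rational $\lambda<\lambda_P(y)$ and $\epsilon\in(0,1/2)$. We use a greedy covering, as in Steele's proof of the subadditive ergodic theorem \cite{Ste}. By (\ref{growth}), each $v_j$ starts a bundle of score larger than $c_0$ that ends at some $v_k$, $k\ge j$. Appending an edge, we get positive score and $k>j$. Call $j$ {\it good\/} if this is possible with $\ell\le K$ and $k-j\le K$, and choose $K$ so that the other indices have density less than $\epsilon$. Fix an integer $B\ge K/\epsilon$.

For each $i\in\bZ$, travel from $v_{iB}$ to $v_{(i+1)B}$ as follows. At a good index $j\le(i+1)B-K$, use a bundle as above, chosen by a fixed rule. At any other index, use the next edge of $P$. The result is a bundle $\mathcal B_i$ of length at most $KB$ and score at least
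$$
-c_0\bigl(K+\#\{j\in[iB,(i+1)B):j\text{ is not good}\}\bigr).
$$
The records of the $\mathcal B_i$ form a bounded stationary sequence. Their averages over positive and over negative $i$ thus converge to the same vector $\bar\ell\cdot(1,\beta,s)$. Concatenating consecutive $\mathcal B_i$ shows that $(\beta,s)$ is a mode. The average score is at least $-2c_0\epsilon B$, and $\bar\ell\ge B/|F|$ by Proposition~\ref{erg}(a). Therefore
$$
s+\langle y,\beta\rangle\ge\lambda-2c_0|F|\epsilon,
$$
which proves (\ref{modebound}) with $\lambda_P$ in place of $\Lambda_P$.

Next, go from $v_0$ to $v_k$ using the $\mathcal B_i$ with $[iB,(i+1)B]\subset[\epsilon k,(1-\epsilon)k]$ and the edges of $P$ elsewhere, and return by the added edge. For large $k$, Proposition~\ref{erg}(a) shows that this closed bundle lies in $Q_k$ and has length at least $k/(2|F|)$. Its score is at least $-5c_0\epsilon k$, so $\log\spr M_y^{Q_k}\ge\lambda-10c_0|F|\epsilon$.

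Finally, let $\lambda>\lambda_P(y)$. The numbers $G_k=\sum_\ell e^{-\lambda\ell}M_y^\ell(v_0,v_k)$, $k\ge0$, have a finite sum. Splitting closed paths at the uses of the added edge gives
$$
\sum_\ell e^{-\lambda\ell}(M_y^{Q_k})^\ell(v_0,v_0)\le G_0\sum_{i\ge0}(e^{-\lambda}G_k)^i,
$$
which is finite for large $k$. For such $k$, $\log\spr M_y^{Q_k}\le\lambda$.
\end{proof}

For a lane $P$, let $[P]$ be the set of lanes $P'$ of the system with $P\leadsto P'\leadsto P$.

\begin{prop}\label{lanepiece}
For fixed $y$ and all vertices $u,v$ of $P$,
$$
M_y^\ell(u,v)\le\exp\Bigl(\ell\max_{P'\in[P]}\Lambda_{P'}(y)+o(n)\Bigr).
$$
\end{prop}

\begin{proof}
For $\lambda>\Lambda_P(y)$, the sums $Y_j=\sum_\ell\sum_{k\ge j}e^{-\lambda\ell}M_y^\ell(v_j,v_k)$ are finite, and $Y_{j+1}\le e^{c_0}Y_j$. Proposition~\ref{erg}(b), applied to the event $\{Y_j\le K\}$ for a large $K$, gives $Y_j\le e^{o(n)}$. As $\lambda$ can be arbitrarily close to $\Lambda_P(y)$,
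\begin{equation}\label{forward}
M_y^\ell(v_j,v_k)\le\exp(\ell\Lambda_P(y)+o(n))\qquad\text{for }j\le k.
\end{equation}

We reduce the general case to (\ref{forward}) by adding $o(n)$ edges at the ends, which changes weights by a factor $e^{o(n)}$. If $P'\in[P]$, translates of a path from $P'$ to $P$, and of a path from $P$ to $P'$, occur along $P$ with gaps $o(n)$. So there are paths of length $o(n)$ from some $u'\in P'$ to $u$, and from $v$ to some $v'\in P'$. Choose $w_n=o(n)$ of larger order than these lengths and the errors in Proposition~\ref{erg}(a,c).

If $|\col(u)-\col(v)|\le w_n$, then by appending $o(n)$ edges of $P$ we can assume that $v$ comes after $u$ on $P$, and (\ref{forward}) applies. Otherwise, suppose by symmetry that $\col(v)>\col(u)+w_n$. If there is any path from $u$ to $v$, it meets a rightward lane $P'$, and so $P'\in[P]$. By the choice of $w_n$, the vertex $v'$ comes after $u'$ on $P'$, and we apply (\ref{forward}) to $P'$.
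\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f=\sup_\cC L_\cC$, and let $\bar f$ be the right side of (\ref{formula}), which is the smallest upper semicontinuous function above $f$. We show that $\bar f\le\uL_A$ and $L_A\le\bar f$.

For the lower bound, fix a chain $\cC=(C_1,\ldots,C_k)$, a mode $(\beta_j,s_j)$ of each $C_j$, and $\tau_j\ge0$ with sum $1$. We visit the components in order, and on the $j$th we use a bundle with record $\tau_jn\cdot(1,\beta_j,s_j)+o(n)$. The connections up to the first lane have bounded length. After using a lane, consider the finite pattern formed by the subsequent pockets and connecting paths, up to the next lane of the chain or to its end. By Proposition~\ref{erg}(b), after $o(n)$ further steps along the current lane we find a translate of this pattern, attached to the same lanes. We use the translated pockets in place of the original ones.

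We obtain a bundle from $A$ with record $n\sum_j\tau_j(1,\beta_j,s_j)+o(n)$. Extending it within the last component, or deleting its last $o(n)$ steps, makes the length exactly $n$ and loses at most a factor $e^{o(n)}$ in the number of paths. Hence
$$
\uL_A\Bigl(\sum_j\tau_j\beta_j\Bigr)\ge\sum_j\tau_js_j.
$$
As components may be repeated, this holds for every convex combination of modes of members of $\cC$. Thus $\uL_A\ge g$, where $g$ is the smallest upper semicontinuous concave function with $g(\beta)\ge s$ for all these modes. By (\ref{modebound}), $\sup_\beta(g(\beta)+\langle y,\beta\rangle)\ge\Lambda_\cC(y)$, so $g\ge L_\cC$ by convex duality. Therefore $\uL_A\ge f$, and then $\uL_A\ge\bar f$.

For the upper bound, let $m$ be the number of lanes and consider a path of length $n$ from $A$. Follow it until it first meets a lane, taking the first in the list if there are several. The part from there to its last visit to that lane is a {\it lane piece\/}. Repeat, starting from the next vertex. This gives at most $m$ lane pieces. The remaining vertices form at most $m+1$ {\it free pieces\/}, which avoid all lanes, and consecutive pieces are joined by single edges. By Proposition~\ref{erg}(c), each free piece stays within $o(n)$ consecutive columns.

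The {\it type\/} of the path lists the lengths and endpoints of its pieces, the lanes used, the vertex set of each free piece, and the total displacement $n\beta$. There are $e^{o(n)}$ types. To a type we assign a chain $\cC$, using any one path of that type. For a free piece with vertex set $V$, list in order of visit the maximal pockets of the graph induced by $V$. For a lane piece on $P$, list $P$, followed by the pair $P',P$ for each $P'\in[P]$. For large $n$ the list is nonempty, as otherwise the path would be self-avoiding and confined to $o(n)$ vertices.

Let $M$ be the restriction of $M_y$ to the vertex set $V$ of a free piece. Its Euclidean operator norm is bounded by a constant that depends only on $y$ and $\cN$, and $\spr M\le e^{\Lambda_\cC(y)}$. By Schur's theorem, $M$ is unitarily equivalent to the sum of a diagonal matrix of norm $\spr M$ and a strictly upper triangular matrix of norm at most $2\|M\|$. In the expansion of the $\ell$th power, the terms with at least $|V|$ triangular factors vanish. Since $|V|=o(n)$,
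$$
\|M^\ell\|\le\sum_{i<|V|}\binom\ell i(2\|M\|)^ie^{(\ell-i)\Lambda_\cC(y)}\le\exp(\ell\Lambda_\cC(y)+o(n)).
$$
Together with Proposition~\ref{lanepiece}, this shows that the number of paths of the given type is at most
$$
\exp\bigl(n(\Lambda_\cC(y)-\langle y,\beta\rangle)+o(n)\bigr).
$$
The error is uniform over types and, by the Lipschitz property, over $|y|\le K$. Summing over types gives $L_A\le f_K$, where
$$
f_K(\alpha)=\sup_\cC\inf_{|y|\le K}\bigl(\Lambda_\cC(y)-\langle y,\alpha\rangle\bigr);
$$
here we used that $f_K$ is either Lipschitz or identically $-\infty$. As $\Lambda_\cC$ is finite and convex, $\Lambda_\cC(y)=\sup_\beta(L_\cC(\beta)+\langle y,\beta\rangle)$. The minimax theorem now gives
$$
f_K(\alpha)=\sup_\beta\bigl(f(\beta)-K|\beta-\alpha|\bigr).
$$
Since $f$ is bounded above, this decreases to $\bar f(\alpha)$ as $K\to\infty$, which proves (\ref{formula}). The last assertions follow from Proposition~\ref{shape} and from $\sup L_\cC=\Lambda_\cC(0)$.
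\end{proof}

\subsection{Irreducible, periodic and striped trajectories}

If $\cE$ is strongly connected, the list of all lanes is a chain, and (\ref{growth}) shows that $\Lambda_Q\le\Lambda_P$ for every pocket $Q$ and lane $P$. The profile is then concave and independent of $A$:
$$
L_A(\alpha)=\inf_y\Bigl(\max_P\Lambda_P(y)-\langle y,\alpha\rangle\Bigr).
$$

The proof of Theorem~\ref{main} applies to any stationary graph on $\bZ\times F$ with bounded range, degrees and displacements. For a doubly periodic state we may therefore place in each column a separate copy of the finite quotient of the successor graph by all periods. There are no lanes, and (\ref{formula}) is a maximum of finitely many Legendre transforms. When the quotient is strongly connected we get the Legendre transform of $\log\spr M_y$, the formula of \cite[Theorem 6.2]{BG}. Otherwise we get an alternative to the triple supremum of \cite[Theorem 6.3]{BG}.

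Our main application allows a transient that is not uniform in space. Following \cite[Section 3]{BG}, call a one-dimensional trajectory {\it striped\/} if there are $\pi\ge1$, $\sigma\in\bZ$ and $\epsilon>0$ such that, for all large $t$,
\begin{equation}\label{striped}
\xi_{t+\pi}(x)=\xi_t(x-\sigma)\qquad\text{for }|x|\le(r+\epsilon)t.
\end{equation}

\begin{theorem}\label{stripes}
Assume that $d=1$ and that the law of $\xi_0$ is translation invariant. Almost surely on the event that the trajectory is striped, every $L_A$ is proper and is the maximum of finitely many upper semicontinuous concave functions. The defect shape exists and is a finite union of closed intervals, which may be points.
\end{theorem}

\begin{proof}
Assume first that $\xi_0$ is layered. Every closed path in $\cE$ has average displacement $\sigma/\pi$, so $\Lambda_Q(y)=\Lambda_Q(0)+y\sigma/\pi$ for every pocket. Divide the chains into finitely many groups according to their sets of lanes. Within a group, the concave functions $L_\cC$ are linearly ordered, so their supremum and its upper semicontinuous regularization are concave. The claims follow from Theorem~\ref{main}.

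In general, we may fix $\pi$ and $\sigma$. Suppose that $|\sigma|\le r\pi$. Then (\ref{striped}) implies that the limits $\eta(x)=\lim_k\xi_{k\pi}(x+k\sigma)$ exist, and that $\xi_t(x)=(\Phi^t\eta)(x)$ for large $t$ and $|x|\le(r+\epsilon/3)t$. Conditioned on the translation invariant event that these limits exist, $\eta$ is layered. From some multiple of $\pi$ on, the finitely many defects evolve on the trajectory of $\eta$. As Theorem~\ref{main} holds for all finite sets at once, the first part applies.

If $|\sigma|>r\pi$, then (\ref{striped}) expresses $\xi_t(x-\sigma)$ as a fixed function of finitely many states of $\xi_t$, all on one side of $x-\sigma$. For large $t$, the configuration $\xi_t$ is thus spatially periodic on $|x|\le(r+\epsilon/2)t$, with a period that does not depend on $t$. The periodic extensions form an orbit of $\Phi$ in a finite set. So the defects eventually evolve on one of countably many doubly periodic trajectories, and the first part applies again.
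\end{proof}

\section{Elementary cellular automata}\label{eca}

In this section $d=r=1$ and $\xi_0$ has the uniform product measure.

\subsection{The profile of {\it Rule 38\/}}

This rule updates to $1$ exactly on $001$, $101$ and $010$. For $n\ge3$, let
$$
p_n=2^{-n-2}(n^2-1)\ \text{ for odd }n,\qquad p_n=2^{-n-2}(n^2-4)\ \text{ for even }n.
$$
For $0<z<1$, put $w=(1-z)/(1+z)$ and
$$
\gamma(z)=\frac{13}3\log z-\frac{10}3\log(1-z)+\frac14\log(1+z)-\log2
+\frac12\sum_{n\ge3}p_n\log\bigl(1-w^{\max(4,\,2n-4)}\bigr).
$$
The next result answers Problem 3 of \cite[Section 7]{BG} for this rule.

\begin{theorem}\label{r38}
Assume the CA is {\it Rule 38\/}. Almost surely, for every $A$ that contains a sufficiently large interval centered at the origin, the profile is proper and
$$
L_A(\alpha)=\inf_{0<z<1}\Bigl(\frac3{16}(1+\alpha)\gamma(z)-\log z\Bigr).
$$
The defect shape is $[-1,3/29]$. If $z_*$ is the unique zero of $\gamma$, then the MLE and its unique direction are
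$$
-\log z_*\in(0.5392,\,0.5394)\qquad\text{and}\qquad
\frac{16}{3z_*\gamma'(z_*)}-1\in(-0.414,\,-0.413).
$$
\end{theorem}

\begin{proof}
We use the moving frame $\zeta_t(x)=\xi_t(x-t)$. In one step, each run of $1$s with first site $h$ is replaced by a $1$ at $h$ and the state $1-\zeta_t(h+1)$ at $h+1$; all other sites become $0$. Call $h$ a {\it start\/} if $\xi_0$ is $01$ on $[h-1,h]$, and a {\it head\/} if, in addition, $h-2$ is not a start. List the heads as $h_j$, and let $n_j=h_{j+1}-h_j\ge3$. From time $1$ on, the runs begin exactly at the heads. For $t\ge2$,
$$
\zeta_t\text{ on }[h_j,h_{j+1})\text{ is }1\,s\,0^{n_j-2},\qquad s=\xi_0(h_j+1)+t\bmod2.
$$
So $\xi_2$ is layered, with $\pi=2$ and $\sigma=-2$. The vertices of $\cE$ are the pairs $(x,t\bmod2)$ in the moving frame, and we form the columns according to $x$.

The distances between starts are independent, and equal $k\ge2$ with probability $(k-1)2^{-k}$. Each $n_j$ is the sum of some distances equal to $2$ and one larger distance. Hence $\E n_j=16/3$ and
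$$
\P(n_j=n)=2^{-n}\sum_{3\le k\le n,\ n-k\text{ even}}(k-1)=p_n.
$$
Let $\epsilon_j=\xi_0(h_j+1)+\xi_0(h_{j+1}+1)\bmod2$. When $\xi_0$ is read from left to right, $h_{j+1}$ is a stopping time, so $\epsilon_j$ is a fair bit independent of $n_j$. The sequence $(n_j,\epsilon_j)$ is ergodic.

The update of $abc$ is sensitive to $a$ exactly when $bc=10$, to $b$ unless $ac=10$, and to $c$ unless $ab=11$. It follows that, in the moving frame, a defect never leaves a site $h_j+1$. The moves that do not end at such sites are these:
\begin{itemize}
\item at $h_j$, stay, or jump to $h_j+2$ if $s=1$;
\item at $h_j+2$, stay if $s=0$, or advance by $1$ if $s=0$ or $n_j=3$;
\item at $h_j+3,\ldots,h_{j+1}-1$, stay or advance by $1$.
\end{itemize}
Let $u_j$ be the vertex at $h_j+2$ with $s=0$. Every path from the left of $h_j$ to the right of $h_j+2$ visits $u_j$ exactly once. Shortest paths between consecutive $u_j$ therefore form a lane $P$, which by itself is a lane system.

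By the list of moves, the length generating function $g_j(z)$ of paths from $u_j$ to $u_{j+1}$ is the even part (if $\epsilon_j=0$) or the odd part (if $\epsilon_j=1$) of $f_{n_j}$, where
$$
f_3(z)=(z+z^2)\frac z{1-z},\qquad f_n(z)=z\Bigl(\frac z{1-z}\Bigr)^{n-2}\quad(n\ge4).
$$
The product of the two parts of $f_n$ is
$$
\tfrac14\bigl(f_n(z)^2-f_n(-z)^2\bigr)=\tfrac14f_n(z)^2\bigl(1-w^{\max(4,\,2n-4)}\bigr).
$$
As $p_3=1/4$, this gives $\E\log g_j(z)=\gamma(z)$. In particular $\gamma'>0$, and $\gamma$ increases from $-\infty$ to $\infty$.

Close the lane by an edge from $u_J$ to $u_0$. A path of length $\ell$ from $u_j$ to $u_{j+1}$ has displacement $n_j-\ell$. By decomposing at returns to $u_0$, we see that the logarithm $\lambda$ of the spectral radius solves
$$
e^{-\lambda}\prod_{0\le j<J}e^{yn_j}g_j(e^{-\lambda-y})=1.
$$
Let $J\to\infty$. The ergodic theorem and monotonicity give
$$
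\Lambda_P(y)=-y-\log z,\qquad\text{where }\gamma(z)=-16y/3.
$$
Every pocket is a $2$-cycle at a single site, so $\Lambda_Q(y)=-y<\Lambda_P(y)$. A defect that starts in the middle of a long run of $0$s has descendants on $P$. Theorem~\ref{main} thus yields $L_A(\alpha)=\inf_y(\Lambda_P(y)-y\alpha)$, which is the stated formula.

Since $\gamma(z)=\frac{29}6\log z+O(1)$ as $z\to0$, and $\gamma(z)\to\infty$ as $z\to1$, the infimum is finite exactly when $0\le1+\alpha\le32/29$. The MLE is $\Lambda_P(0)$ and its direction is $\Lambda_P'(0)$. To five decimals, $\gamma(0.5831)=-0.00041$ and $\gamma(0.5832)=0.00115$; here $w<0.264$, and the terms with $n\ge7$ contribute less than $10^{-6}$. Between these two points, $9.09<z\gamma'(z)<9.10$. The numerical bounds follow.
\end{proof}

The MLE and its direction agree with the empirical values $0.54$ and $-0.41$ in \cite{BG}. The endpoint $3/29=0.103448\ldots$ slightly corrects the value $308/2977=0.103459\ldots$ of \cite[Proposition 4.6]{BG}. That computation treats $\xi_2$ as a Markov chain of finite order, which it is not, since $p_n$ is not eventually geometric.

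\subsection{A non-proper profile: {\it Rule 184\/}}

This rule replaces every $10$ by $01$. We use its well-known description by a height function; see \cite{BF}.

\begin{theorem}\label{r184}
Assume the CA is {\it Rule 184\/}. Almost surely, for every finite nonempty $A$, we have $L_A=0$ on $[-1,1]$ and $\uL_A\equiv-\infty$. The defect shape does not exist.
\end{theorem}

\begin{proof}
The update of $abc$ is $a$ if $b=0$, and $c$ if $b=1$. So the moves of a defect depend only on the states of its two neighbors. It moves right if they are $0,0$, moves left if they are $1,1$, stays if they are $0,1$, and has all three successors if they are $1,0$. In particular, no defect dies. The rule and the measure are invariant under reflection combined with exchange of the two states.

Define $h_0(0)=0$ and $h_0(x)-h_0(x-1)=2\xi_0(x)-1$, and let $h_{t+1}(x)=\max(h_t(x-1),h_t(x+1))-1$. This lowers each local maximum by $2$, so $h_t$ has increments $2\xi_t-1$, and
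\begin{equation}\label{height}
h_t(x)=\max\{h_0(x+t-2i):0\le i\le t\}-t.
\end{equation}

We first show that, infinitely often, all defects are swept to the left. Let $T_m$ be the first $x\ge0$ with $h_0(x)=m$, and call $m$ {\it good\/} if $\xi_0$ is $111$ on $[T_m+1,T_m+3]$. Multiples of $3$ are good independently with probability $1/8$, so a.s.\ $[m,2m]$ contains a good number for all large $m$. Fix $\epsilon>0$, and let
$$
m_t=\max_{[-2t,0]}h_0,\qquad E_t=\Bigl\{\max_{[0,\epsilon t]}h_0\ge2m_t\Bigr\}.
$$
By Donsker's theorem, $\liminf\P(E_t)>0$, so with positive probability $E_t$ occurs infinitely often. Both maxima tend to infinity a.s., so this last event is a.s.\ unaffected by finite permutations of the pairs $(\xi_0(k),\xi_0(1-k))$, $k\ge1$. By the Hewitt--Savage law, it has probability $1$.

Take a large $t$ for which $E_t$ occurs, a good $m\in[m_t,2m_t]$, and $x=T_m$. Then $\max A\le x\le\epsilon t$. For $s\le t$, (\ref{height}) gives $h_s(x-s)\le m-s$ and $h_s(x+3-s)\ge m+3-s$. Thus $\xi_s$ is $111$ on $[x+1-s,x+3-s]$. A defect on the middle site of this block must move left, and one on its left site cannot move right. By induction, all defects at time $t$ lie in $[\min A-t,\ \epsilon t+2-t]$.

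As $\epsilon$ is arbitrary, $W_t\to\{-1\}$ along a subsequence. By symmetry, $W_t\to\{1\}$ along another. Hence $\uL_A\equiv-\infty$ and $W$ does not exist. Moreover, for any infinite defect path $x_t$, the ratio $x_t/t$ has limit points $\pm1$ and increments that tend to $0$. Every $\alpha\in[-1,1]$ is therefore a limit point, and $L_A(\alpha)\ge0$.

It remains to show that the number of paths is subexponential. A defect has a choice only when it is in the middle of $110$ or $100$. Call its step {\it exceptional\/} if it does not move left in the first case, or right in the second. Fix a time $s$. A pair $11$ on $[x-1,x]$ at time $t\ge s$ requires $11$ on $[x+t-s-1,\ x+t-s]$ at time $s$. Along a path, $x+t$ never decreases, and it increases at each exceptional step from a $110$. So these steps correspond to distinct pairs $11$ in $\xi_s$. Symmetrically, exceptional steps from $100$ correspond to distinct pairs $00$. By the ergodic theorem, every path makes at most $(4\rho_s+o(1))t$ exceptional steps between times $s$ and $t$, where $\rho_s=\P(\xi_s(0)=\xi_s(1))$.

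By (\ref{height}), a pair $11$ on $[x-1,x]$ at time $s$ requires $h_0(x+s)>h_0(x+s-2i)$ for $1\le i\le s+1$. Thus $\rho_s\to0$. A path is determined by its first $s$ steps and the times and directions of its later exceptional steps. The number of paths of length $t$ is then at most $|A|3^s\sum_{k\le(4\rho_s+o(1))t}\binom tk2^k$. Letting $t\to\infty$ and then $s\to\infty$ gives $L_A\le0$.
\end{proof}

\section{Initial states with fewer periods}\label{fewer}

We now show that both periodicity assumptions of Theorem~\ref{main} are sharp.

\begin{theorem}\label{sharp}
In each of the following cases, there is a binary CA on $\bZ^d$ and an ergodic measure, invariant under the CA, such that $L_A$ is a.s.\ not proper for all sufficiently large cubes $A$.
\begin{enumerate}
\item[(a)] The dimension is any $d\ge1$, and $\xi_0$ has $d-1$ independent spatial periods. The state of every site is periodic in time, and its period exceeds $n$ with probability at most $\psi(n)$ for all $n\ge2$, where $\psi>0$ is any prescribed function.
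\item[(b)] The dimension is any $d\ge2$, and $\xi_0$ is a fixed point with $d-2$ independent spatial periods.
\end{enumerate}
\end{theorem}

We first check that the defect dynamics can be prescribed. Let $\Psi$ be a range $1$ CA on $\bZ^d$ with states $1,\ldots,q$. Encode the state $j$ by the block $1^{3j}0^{3(q+1-j)}$, of length $b=3q+3$, placed along the first coordinate. We regard a defect on one of the first three sites of a block as a particle of one of three kinds at the corresponding site of $\Psi$.

\begin{prop}\label{encode}
Suppose that a translation invariant rule assigns to each particle a set of successor particles within distance $1$, depending on its kind and on the states within distance $1$. Then some binary CA acts as $\Psi$ on encoded configurations and their translates, and on these its defects follow the given rule. Defects on the other sites of a block have no successors.
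\end{prop}

\begin{proof}
Take $r=5b$, and call a pattern on $\cN$ {\it valid\/} if it occurs in an encoded configuration. Its {\it core\/} consists of the blocks within distance $2$ of the block that contains the origin. The string $01$ occurs in a row exactly at block boundaries, and different blocks differ in at least three sites. So two valid patterns that differ in at most two sites have the same boundaries and the same core. Consequently, a pattern obtained from a valid one by at most one flip determines the boundaries, the original core, and the position of the flip if it is in the core.

On such a pattern, let the update be the bit dictated by $\Psi$ for the original core. Reverse this bit exactly when a flipped site represents a particle and the origin represents one of its prescribed successors. Both instructions depend only on the data just listed, so the update is well defined. On all other patterns, let it be $0$.
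\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We begin with (a) for $d=1$. Choose probabilities $q_k>0$, $k\ge1$, with $q_k\le4^{-k}$ and $q_{k+1}\le q_k^2$ for $k\ge2$, and with $\sum_{k:2^k>n}2^kq_k\le\psi(n)$ for $n\ge2$. Divide $\bZ$ into {\it cells\/} by the stationary renewal process in which a cell has {\it level\/} $k$, and length $2^{k-1}$, with probability $q_k$.

Each site permanently records whether it is an end of its cell, and the parity of the level. Each cell contains one token, which moves back and forth at unit speed and spends one step on each turn. This is a range $1$ CA $\Psi$, under which a cell of level $k$ has period $2^k$. Call the left end of a cell a {\it gate\/}. It is {\it open\/} when the token is there and heading right. Let $\theta$ be an independent uniform $2$-adic integer, and place the tokens so that a level $k$ gate at $x$ is open at time $t$ exactly when
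$$
t-x\equiv\theta\pmod{2^k}.
$$
The renewal process is mixing and the map $\theta\mapsto\theta+1$ is ergodic, so the resulting measure is ergodic. It is invariant under $\Psi$, which acts by $\theta\mapsto\theta-1$. The origin is in a cell of level $k$ with probability at most $2^kq_k$, which gives the tail bound.

The particles have kinds $0$, $1$ and $1'$. A particle at a closed gate of level $k$ has one successor, at the same site, of kind $k\bmod2$. Any other particle moves right by $1$. In doing so, kind $0$ has one successor, of kind $0$, while each of the kinds $1$ and $1'$ has two successors, of kinds $1$ and $1'$.

Let $X_k$ be the first gate of level $k$ to the right of the origin. By the Borel--Cantelli lemma, for large $k$ its rank among these gates of all levels is between $k^{-2}/q_k$ and $k^2/q_k$. The law of large numbers then gives $X_{k+1}/X_k\to\infty$ and $2^k=o(X_k)$.

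Start from a finite nonempty set of particles. The {\it lag\/} $t-x$ of a particle is constant while it moves. A gate of level $k$ raises the lag to the first value congruent to $\theta$ modulo $2^k$, if it is not one already. Let $\theta_k\in[0,2^k)$ be the residue of $\theta$. Almost surely, $\theta_k\to\infty$ and $\theta_k-2^k\to-\infty$. So, for large $k$, all particles arrive at $X_k$ with lag $\theta_{k-1}$, leave it with lag $\theta_k$, and do not stop again before $X_{k+1}$. In particular, their position at time $t$ is $t-o(t)$.

The events $\{\theta_k>\theta_{k-1}\}$ are independent and have probability $1/2$, so they occur for infinitely many odd and infinitely many even $k$. When one occurs, the particles wait at $X_k$ and acquire the kind $k\bmod2$. Their number at time $t=X_{k+1}$ is then $2^{t+o(t)}$ if $k$ is odd, and $2^{o(t)}$ if $k$ is even. Apply Proposition~\ref{encode}, and translate the encoded configuration by a uniform element of $\{0,\ldots,b-1\}$. The measure is ergodic and invariant. If $A$ contains $b$ consecutive sites, then $L_A(b)=\log2$ and $\uL_A(b)=0$. For $d>1$, make the configuration constant in the other coordinates before encoding it.

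For (b), regard the space-time diagram of $\Psi$, for all $t\in\bZ$, as a configuration in the first two coordinates, constant in the remaining $d-2$. Its law is translation invariant and ergodic. Apply Proposition~\ref{encode} to the identity CA. The particles obey the same rule as before, and also increase their second coordinate by $1$ at each step. The same count gives $L_A(\alpha)=\log2$ and $\uL_A(\alpha)=0$ at $\alpha=(b,1,0,\ldots,0)$.
\end{proof}

\section{Conclusions and open problems}

A stationary trajectory in $d+1$ space-time dimensions needs only $d$ independent periods for its Lyapunov profile to be proper and to satisfy a variational principle, while $d-1$ periods do not suffice. In one dimension this settles the case of stripes CA. The example of {\it Rule 184\/} shows that independence of the initial states is no substitute for periodicity. Our methods leave the following questions open.
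\begin{enumerate}
\item Is the profile proper when the CA preserves the uniform product measure and is started from it? {\it Rule 30\/} is a natural first case.
\item For $d\ge2$, is the profile proper for every translation invariant measure on fixed points with a finite range of dependence?
\item Which of the other elementary rules conjectured in \cite{BG} to be stripes CA satisfy (\ref{striped}), and for which of them is the limit (\ref{lanelimit}) explicit?
\end{enumerate}

\end{document}
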